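\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fqbar}{\overline{\mathbf{F}}_q}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\Kb}{\breve{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dS}{\mathrm{S}}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
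\renewcommand{\leq}{\leqslant}

\title[Galois iterated extensions without period rings]
{Galois iterated extensions \\ without period rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite Galois extension of $\Qp$, and let $K_\infty$ be generated over $K$ by a backward orbit of a uniformizer under a polynomial lift of Frobenius. Berger proved that when $K_\infty/K$ is Galois, it has finite index in the extension of $K$ given by the torsion of a relative Lubin-Tate group. We give a proof that uses neither the field of norms nor Fontaine's rings. We factor the iterates of the polynomial by a counting argument, and Dwork's formula turns this factorization into a reciprocity law for $K_\infty/K$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $p$ be a prime, let $K$ be a finite extension of $\Qp$ with uniformizer $\pi$ and residue field $\Fq$, and let $d>1$ be a power of $q$. Fix a monic polynomial $P(T) \in \OO_K[T]$ of degree $d$ such that $P(0)=0$ and $P(T) \equiv T^d \bmod{\pi}$. Starting from a uniformizer $u_0$ of $K$, choose successive preimages $u_1,u_2,\ldots \in \Qpbar$ under $P$. The union $K_\infty$ of the fields $K_n=K(u_n)$ is a \emph{Frobenius-iterate extension} of $K$ (see \cite{CD} and \cite{B16}). The purpose of this article is to give a simpler proof of the following theorem of Berger (theorem A of \cite{B16}, where $p$ is odd; we also allow $p=2$).

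\begin{enonce*}{Theorem A}
Assume that $K/\Qp$ and $K_\infty/K$ are both Galois. One can then find a field $\Qp \subset F \subset K$ and a Lubin-Tate group $\dS$ relative to $(F^{\unr} \cap K)/F$ with the following property: the field $K_\infty^{\dS}$ obtained by adjoining the torsion points of $\dS$ to $K$ contains $K_\infty$ and has finite degree over it.
\end{enonce*}

Berger's proof starts from the fact that $K_\infty/K$ is abelian, which comes from the main results of \cite{CD} and \cite{B14}. It then uses the ramification theory of \cite{CDL} and \cite{W83}, a lift of the field of norms to a ring of Witt vectors, Lubin's theory of commuting power series \cite{L94}, the rings $\mathbf{B}_{\mathrm{cris}}$ and $\mathbf{B}_{\mathrm{dR}}$, and the description of crystalline characters. Poyeton's generalization \cite{P22} also goes through Fontaine's rings, as does the related work \cite{S18} and \cite{D26} on Lubin's conjecture. We use none of these results. Besides local class field theory, including Dwork's formula for the norm residue symbol, we only need Tate's theorem that the character of a ramified $\Zp$-extension has no period in $\Cp$. These inputs are stated in \S\ref{recall}.

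The hypotheses of theorem A are in force throughout. Let $\Gamma=\Gal(K_\infty/K)$ and $\Gamma_n=\Gal(K_\infty/K_n)$. Let $Q$ be any polynomial satisfying the same conditions as $P$, with the same $d$. A \emph{$Q$-orbit} is a sequence $\{x_n\}_{n \geq 0}$ in $\MM_{\Cp}$ with $Q(x_{n+1})=x_n$ for all $n$. Our first tool is an interpolation theorem.

\begin{enonce*}{Theorem B}
Let $\{x_n\}$ be a $Q$-orbit in $K_\infty$ such that $s(x_n) \equiv x_n \bmod{\pi}$ for all $n \geq 0$ and $s \in \Gamma_n$. There exist $j \geq 0$ and $f(T) \in T \cdot \OO_K\dcroc{T}$ such that $x_n=f(u_{n+j})$ for all $n$, and $Q \circ f = f \circ P$.
\end{enonce*}

We use it twice. Applied to the orbits $\{g(u_n)\}$, it shows directly that $\Gamma$ is abelian, and hence that each $K_n/K$ is Galois (a direct proof of this is asked for in \S 4 of \cite{B16}). It also gives power series $\Col_g(T)$ with $g(u_n)=\Col_g(u_n)$, and an injective character $\eta : g \mapsto \Col_g'(0)$. We then apply it to the conjugates $P^\tau$ of $P$, for $\tau \in \Gal(K/\Qp)$. Those $\tau$ for which $P$ is semiconjugate to $P^\tau$ by a suitable lift of Frobenius form a subgroup $H$, and for every other $\tau$ the character $\tau \circ \eta$ has a period in $\Cp$. Let $F=K^H$. Tate's theorem gives the following.

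\begin{enonce*}{Theorem C}
The image of $\eta$ is an open subgroup of $\OO_F^\times$.
\end{enonce*}

What replaces crystalline periods is a counting argument. After an unramified base change, we can assume that $d=q$. Theorem C then implies that the $n$-th iterate $P_n$ of $P$ has at most $[K:F] \cdot n+\bigO(1)$ distinct irreducible factors. On the other hand, each $\tau \in H$ provides $n-\bigO(1)$ explicit Eisenstein factors. So for large $n$, we know all the factors of $P_{n+1}/P_n$. Given $a \in \OO_K^\times$, Dwork's formula provides a power series whose product over the roots of $P_{n+1}/P_n$ is $\eta(\rec_K(a))^{-1}$, where $\rec_K$ is the reciprocity map. Its product over the roots of a factor attached to $\tau$ is $\tau(a)$. Comparing the two, we recover theorem D of \cite{B16}, of which theorem A is a quick consequence.

\begin{enonce*}{Theorem D}
For some integer $r \geq 1$, we have $\eta(\rec_K(a)) = \Nm_{K/F}(a)^{-r}$ for all $a \in \OO_K^\times$.
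\end{enonce*}

Several of our ideas come from \cite{B16}: the series $\Col_g$ and the character $\eta$, the twisting of $\{u_n\}$ by $\tau$, and the principle that the algebraic twists yield semiconjugacies and hence a subgroup. Our \S\ref{conj} carries this out inside $\Cp$. The norm operator is Coleman's \cite{C79}, and its use over unramified extensions is familiar from Lubin-Tate theory (see \cite{dS} and \cite{I86}). Smaller debts are indicated in the text. Our contribution consists of the direct proofs of theorem B and of the commutativity of $\Gamma$, the derivation of theorem C from Tate's theorem, and the passage from theorem C to theorem D.

\section{Reciprocity and relative Lubin-Tate groups}
\label{recall}

We collect here the results that we quote. If $F$ is a finite extension of $\Qp$, let $\rec_F : F^\times \to \Gal(F^{\ab}/F)$ be the reciprocity map, normalized so that uniformizers act on $F^{\unr}$ by the arithmetic Frobenius. We use its standard properties (see chapters XI, XIII and XIV of \cite{Se}). If $L/K$ is finite abelian, then $\rec_K(a)$ is trivial on $L$ if and only if $a$ is a norm from $L$. If $F \subset K$, then $\rec_K(a)$ acts on $F^{\ab}$ by $\rec_F(\Nm_{K/F}(a))$. If $\lambda$ is a uniformizer of $K$ and $K_\lambda \subset K^{\ab}$ is the fixed field of $\rec_K(\lambda)$, then $\rec_K$ identifies $\OO_K^\times$ with $\Gal(K_\lambda/K)$.

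Let $E/F$ be finite unramified, and let $\alpha \in F$ have normalized valuation $[E:F]$. In \cite{dS}, de Shalit attaches to $\alpha$ a formal group $\dS$ over $\OO_E$, called a Lubin-Tate group relative to $E/F$, and proves the following.

\begin{theo}\label{deshalit}
The field generated over $E$ by the torsion points of $\dS$ is the subfield of $F^{\ab}$ fixed by $\rec_F(\alpha)$. The group $\OO_F^\times$ acts faithfully on it through $\rec_F$.
\end{theo}

Let $\Kb$ be the completion of $K^{\unr}$ and let $\phi$ be its Frobenius over $K$. The fixed field of $\phi$ is $K$, and the maps $x \mapsto \phi(x)-x$ on $\OO_{\Kb}$ and $x \mapsto \phi(x)/x$ on $\OO_{\Kb}^\times$ are surjective. For this and for the next theorem, which is Dwork's formula \cite{Dw}, see \S XIII.5 of \cite{Se}.

\begin{theo}\label{dwork}
Let $L/K$ be a finite totally ramified abelian extension with uniformizer $\varpi$, and let $\phi$ act on $\breve{L} = \Kb \otimes_K L$ through the first factor. If $g \in \Gal(L/K)$ and $y \in \OO_{\breve{L}}^\times$ satisfy $\phi(y)/y = g(\varpi)/\varpi$, then $b=\Nm_{\breve{L}/\Kb}(y)$ lies in $\OO_K^\times$, and $\rec_K(b)$ acts on $L$ by $g^{-1}$.
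\end{theo}

Let $G_K=\Gal(\Qpbar/K)$. The last result is a special case of theorem 2 in \S 3.3 of \cite{T67}.

\begin{theo}\label{tate}
Let $\chi : G_K \to \Zp^\times$ be a continuous character whose kernel cuts out a totally ramified $\Zp$-extension of $K$. If $z \in \Cp$ and $g(z)=\chi(g) z$ for all $g \in G_K$, then $z=0$.
\end{theo}

\section{Backward orbits}
\label{orbits}

In this {\S}, we prove theorem B. Let $v$ be the valuation on $\Cp$ with $v(\pi)=1$, and write $P_k$ and $Q_k$ for the $k$-th iterates of $P$ and $Q$. The polynomial $P_k(T)-u_n$ is Eisenstein over $K_n$. Hence $K_n/K$ is totally ramified of degree $d^n$, with uniformizer $u_n$, and the $u_{n+k}^i$ with $0 \leq i < d^k$ form a basis of $\OO_{K_{n+k}}$ over $\OO_{K_n}$.

By Weierstrass preparation, a nonzero $f \in \OO_K\dcroc{T}$ has finitely many zeroes in $\MM_{\Cp}$, and it is divisible by the product of their distinct minimal polynomials over $K$. In particular, a series is determined by its values at the $u_n$. Note also that if $f \not\equiv 0 \bmod{\pi}$, then $v(f(u_n)) \to 0$.

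Since $Q(Y+Z)-Q(Y)-Z^d$ is divisible by $\pi Z$ in $\OO_K[Y,Z]$, we have
\[ v(Q(x)-Q(y)) \geq \min(d \cdot v(x-y), \ v(x-y)+1) \]
for $x,y \in \OO_{\Cp}$. Taking $y=0$, we see that $Q_k(x) \to 0$ uniformly on $\{v(x) \geq \varepsilon\}$, for every $\varepsilon>0$. We also see that
\begin{equation}\label{contract}
x \equiv y \bmod{\pi} \quad \Longrightarrow \quad Q_k(x) \equiv Q_k(y) \bmod{\pi^{k+1}}.
\end{equation}

The first lemma is a standard construction (compare with lemma 5.3 of \cite{B16}). The second one is a variant of the Krasner-type argument in proposition 5.6 of ibid.

\begin{lemm}\label{lift}
If $y_n \in \MM_{\Cp}$ and $y_{n+1}^d \equiv y_n \bmod{\pi}$ for all $n \geq 0$, then there is a unique $Q$-orbit $\{x_n\}$ with $x_n \equiv y_n \bmod{\pi}$ for all $n$.
\end{lemm}

\begin{proof}
By \eqref{contract}, the limits $x_n = \lim_k Q_k(y_{n+k})$ exist and form such an orbit, and any such orbit is given by this formula.
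\end{proof}

\begin{lemm}\label{separate}
If $w \in \MM_{\Cp}$, then every large enough integer $j$ has the following property. Whenever two $Q$-orbits satisfy $x_0=y_0=w$ and $x_{n+j} \equiv y_{n+j} \bmod{\pi}$ for some $n \geq 0$, we have $x_n=y_n$.
\end{lemm}

\begin{proof}
Let $Z$ be the set of roots of the polynomials $Q_k(T)-w$ for $k \geq 1$. A nonzero $z \in Z$ is sent by some $Q_k$ with $k \geq 0$ to a nonzero root of $Q(T)-w$. If $v(z) \geq \varepsilon>0$, then $k$ is bounded in terms of $\varepsilon$, so there are only finitely many such $z$. As $Q'$ is a nonzero polynomial, $v(Q'(z))$ is bounded on $\{0<v(z)<\varepsilon\}$ for small $\varepsilon$, and hence outside of a finite subset of $Z$. If $z \neq z'$ in $Z$ and $Q(z)=Q(z')$, then $v(z-z') \leq v(Q'(z))$ by Taylor's formula. For large $j$, we therefore have $v(z-z') \leq j$ for all such pairs.

By \eqref{contract}, our two orbits satisfy $v(x_i-y_i) \geq j+1$ for all $i \leq n$. Hence $x_{i-1}=y_{i-1}$ implies $x_i=y_i$ for $1 \leq i \leq n$.
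\end{proof}

The next proof follows the compactness argument for Coleman's theorem (see \cite{C79}, and \S 3 of \cite{B16}), with a linear projection in place of the norm.

\begin{prop}\label{interp}
Let $j \geq 0$ and let $\{x_n\}$ be a $Q$-orbit with $x_n \in K_{n+j}$ for all $n$. There is a unique $f \in T \cdot \OO_K\dcroc{T}$ with $f(u_{n+j})=x_n$ for all $n$, and it satisfies $Q \circ f = f \circ P$.
\end{prop}

\begin{proof}
Fix $k \geq 1$ and choose $h \in \OO_K[T]$ with $h(u_{2k+j})=x_{2k}$. Since $h(T)^d \equiv h(T^d) \bmod{\pi}$, taking $d$-th powers repeatedly gives $h(u_{n+j}) \equiv x_n \bmod{\pi}$ for $n \leq 2k$. Write $Q_k \circ h (T) = \sum_{0 \leq i<d^k} T^i f_{k,i}(P_k(T))$ with $f_{k,i} \in \OO_K[T]$. If $n \leq k$, then by \eqref{contract},
\[ \sum_{0 \leq i<d^k} u_{n+k+j}^i \cdot f_{k,i}(u_{n+j}) = Q_k(h(u_{n+k+j})) \equiv x_n \bmod{\pi^{k+1}}. \]
The $u_{n+k+j}^i$ form a basis of $\OO_{K_{n+k+j}}$ over $\OO_{K_{n+j}}$, and $x_n \in \OO_{K_{n+j}}$. Therefore $f_{k,0}(u_{n+j}) \equiv x_n \bmod{\pi^{k+1}}$ for $n \leq k$. Any cluster point $f$ of $\{f_{k,0}\}_k$ in the compact ring $\OO_K\dcroc{T}$ then satisfies $f(u_{n+j})=x_n$ for all $n$. The series $Q \circ f$ and $f \circ P$ agree at each $u_{n+j+1}$, so they are equal. Finally, $f(0) \in \MM_K$ is fixed by $Q$, so it is $0$.
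\end{proof}

\begin{proof}[Proof of theorem B]
Take $j$ as in lemma \ref{separate} for $w=x_0$, and large enough that $x_0 \in K_j$. If $s \in \Gamma_{n+j}$, the lemma applies to the orbits $\{x_i\}$ and $\{s(x_i)\}$ and gives $s(x_n)=x_n$. Hence $x_n \in K_{n+j}$ for all $n$, and proposition \ref{interp} applies.
\end{proof}

\section{The character $\eta$}
\label{character}

We first check that theorem B applies to the conjugates of $\{u_n\}$. The divisibility used below is the one in Tate's proof of proposition 3 of \S IV.1 of \cite{Se}.

\begin{lemm}\label{almost}
If $g \in \Gamma$ and $s \in \Gamma_n$, then $sg(u_n) \equiv g(u_n) \bmod{\pi}$.
\end{lemm}

\begin{proof}
Choose $n \leq m \leq M$ with $K_n \subset g(K_m) \subset K_M$, and write $g(u_m)=h(u_M)$ with $h \in \OO_K[T]$. The polynomial $h(T)-g(u_m)$ is divisible in $\OO_{\Cp}[T]$ by $\prod_z (T-z)$, where $z$ runs through the $d^{M-m}$ conjugates of $u_M$ over $g(K_m)$. Both $z$ and $s(u_M)$ are roots of $P_{M-n}(T)-u_n$, so that $(s(u_M)-z)^{d^{M-n}} \equiv 0 \bmod{\pi}$. Evaluating at $T=s(u_M)$, we get
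\[ v(sg(u_m)-g(u_m)) \geq \sum_z v(s(u_M)-z) \geq d^{M-m} \cdot d^{n-M} = d^{n-m}. \]
The lemma follows by raising $sg(u_m)-g(u_m)$ to the power $d^{m-n}$.
\end{proof}

Let $\mathcal{C}$ be the set of nonzero series in $T \cdot \OO_K\dcroc{T}$ that commute with $P$. We study it by comparing leading terms, as in \S 1 of \cite{L94} and lemma 4.5 of \cite{B14}.

\begin{lemm}\label{commutant}
If $P'(0)=0$, then $\mathcal{C}$ is countable. If $P'(0) \neq 0$, then $f \in \mathcal{C}$ is determined by $f'(0)$, so that any two elements of $\mathcal{C}$ commute.
\end{lemm}

\begin{proof}
Let $aT^k$ and $bT^i$ be the terms of lowest degree of $P$ and of $f \in \mathcal{C}$. We have $ab^k=ba^i$. If $k \geq 2$, this leaves countably many choices for $bT^i$, and if $k=1$, it forces $i=1$ because $v(a)>0$. It remains to see that $bT^i$ determines $f$. Suppose that $\tilde{f} \in \mathcal{C}$ and that $f-\tilde{f}$ has lowest term $cT^m$ with $m>i$. The two sides of $P \circ f - P \circ \tilde{f} = (f-\tilde{f}) \circ P$ have lowest terms $kab^{k-1}c \, T^{m+i(k-1)}$ and $ca^m T^{mk}$. Comparing degrees gives $k=1$, and then $a=a^m$, which is impossible.
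\end{proof}

\begin{prop}\label{abelian}
The group $\Gamma$ is abelian and $P'(0) \neq 0$. For each $g \in \Gamma$, there is a unique $\Col_g \in \mathcal{C}$ with $g(u_n)=\Col_g(u_n)$ for all $n$. The map $\eta : g \mapsto \Col_g'(0)$ is an injective character $\Gamma \to \OO_K^\times$.
\end{prop}

\begin{proof}
By lemma \ref{almost} and theorem B, for each $g \in \Gamma$ there are $j_g \geq 0$ and $f_g \in \mathcal{C}$ such that $g(u_n)=f_g(u_{n+j_g})$ for all $n$. The pair $(j_g,f_g)$ determines $g$, and the infinite profinite group $\Gamma$ is uncountable. By lemma \ref{commutant}, we have $P'(0) \neq 0$, and the $f_g$ commute. As $gh(u_n) = f_h \circ f_g(u_{n+j_g+j_h})$, the group $\Gamma$ is abelian. In particular $g(u_n) \in K_n$, and proposition \ref{interp} with $j=0$ gives $\Col_g$. We have $\Col_{gh} = \Col_h \circ \Col_g$, so $\eta$ is a character. It is injective by lemma \ref{commutant}.
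\end{proof}

\begin{lemm}\label{fixed}
If $\Col_g$ fixes $m$ nonzero elements of $\MM_{\Qpbar}$, no two of which are conjugate over $K$, then $v(\eta(g)-1) \geq m$. In particular, $\eta$ is continuous.
\end{lemm}

\begin{proof}
The series $\Col_g(T)/T-1$ has constant term $\eta(g)-1$. It is divisible by the product of $m$ minimal polynomials, each with constant term in $\MM_K$. Continuity follows, since $\Col_g$ fixes $u_0,\ldots,u_n$ if $g \in \Gamma_n$.
\end{proof}

We only need a pointwise form of Lubin's logarithm \cite{L94}.

\begin{lemm}\label{log}
Assume that $Q'(0) \neq 0$, and that $x \in \MM_{\Cp}$ is not a root of any $Q_n$. The sequence $Q_n(x)/Q'(0)^n$ has a limit $z \neq 0$. If $f \in T \cdot \OO_K\dcroc{T}$ commutes with $Q$, then $Q_n(f(x))/Q'(0)^n \to f'(0) z$.
\end{lemm}

\begin{proof}
Since $Q_n(x) \to 0$, the ratio of two consecutive terms of the sequence tends to $1$, and $Q_n(f(x))/Q_n(x) = f(Q_n(x))/Q_n(x)$ tends to $f'(0)$.
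\end{proof}

\begin{coro}\label{torsion}
We have $P_n(u_0)=0$ for $n \gg 0$.
\end{coro}

\begin{proof}
Otherwise, lemma \ref{log} and the equality $\Col_g(u_0)=u_0$ give $\eta(g)=1$ for all $g$.
\end{proof}

\section{The conjugates of $P$}
\label{conj}

Let $G=\Gal(K/\Qp)$. We write $f^\tau$ for the series obtained by applying $\tau$ to the coefficients of $f$. Say that a power $t \geq 1$ of $p$ is an \emph{exponent} of $\tau \in G$ if $\tau$ acts on $\Fq$ by $x \mapsto x^t$.

\begin{defi}\label{defh}
Let $H$ be the set of $\tau \in G$ for which there exists $f_\tau \in T \cdot \OO_K\dcroc{T}$ such that $P^\tau \circ f_\tau = f_\tau \circ P$ and $f_\tau(T) \equiv T^t \bmod{\pi}$, where $t$ is some exponent of $\tau$.
\end{defi}

This is a subgroup of the finite group $G$, since $T$ works for the identity and $(f_\tau)^\sigma \circ f_\sigma$ works for $\sigma\tau$. Let $F=K^H$, and fix one $f_\tau$ for each $\tau \in H$. We also view $\eta$ as a character of $G_K$.

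\begin{prop}\label{dicho}
If $\tau \in H$, then $\tau \circ \eta=\eta$. If $\tau \in G \setminus H$, then there exists $z_\tau \in \Cp^\times$ such that $g(z_\tau) = \tau(\eta(g)) z_\tau$ for all $g \in G_K$.
\end{prop}

\begin{proof}
Let $t$ be an exponent of $\tau$, and let $\{x_n\}$ be the $P^\tau$-orbit with $x_n \equiv u_n^t \bmod{\pi}$ given by lemma \ref{lift}. If $g \in G_K$, then $\{g(x_n)\}$ and $\{\Col_g^\tau(x_n)\}$ are two $P^\tau$-orbits. They are congruent modulo $\pi$, because $\Col_g(u_n)^t \equiv \Col_g^\tau(u_n^t)$. By uniqueness,
\begin{equation}\label{twist}
g(x_n) = \Col_g^\tau(x_n) \quad \text{for all $n \geq 0$ and $g \in G_K$.}
\end{equation}

Suppose that $\tau \in H$, and take for $t$ the exponent attached to $f_\tau$. Then $x_n=f_\tau(u_n)$, so \eqref{twist} gives $f_\tau \circ \Col_g = \Col_g^\tau \circ f_\tau$. If $f_\tau$ vanishes to order $i$ at $0$, the equation $P^\tau \circ f_\tau = f_\tau \circ P$ gives $\tau(P'(0)) = P'(0)^i$, and taking valuations shows that $i=1$. Comparing derivatives at $0$, we find that $\eta(g)=\tau(\eta(g))$.

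Suppose now that $\tau \notin H$. We claim that $x_0$ is not a root of any iterate of $P^\tau$. If it were, the $x_n$ would be algebraic, and would lie in $K_\infty$ by \eqref{twist}. Since $x_n \equiv u_n^t \bmod{\pi}$, theorem B would give $j$ and $f$ with $P^\tau \circ f = f \circ P$ and $f(u_{n+j}) = x_n \equiv u_{n+j}^{td^j} \bmod{\pi}$ for all $n$. This forces $f(T) \equiv T^{td^j} \bmod{\pi}$, and $td^j$ is an exponent of $\tau$, so we would have $\tau \in H$. This proves the claim. By \eqref{twist} and lemma \ref{log}, we can take $z_\tau = \lim_n P_n^\tau(x_0)/\tau(P'(0))^n$.
\end{proof}

\begin{proof}[Proof of theorem C]
By proposition \ref{dicho}, the compact group $\eta(\Gamma)$ lies in $\OO_F^\times$. Let $\ell = \log \circ \, \eta$, and let $V \subset F$ be the $\Qp$-span of $\ell(\Gamma)$. It is enough to show that $V=F$. Note that $V \neq 0$, as $\eta(\Gamma)$ is infinite.

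Let $B$ be the $K$-vector space of maps $G_K \to \Cp$ of the form $g \mapsto g(z)-z$ with $z \in \Cp$. Taking $z=\log z_\tau$ (with $\log p=0$) shows that $\tau \circ \ell \in B$ if $\tau \notin H$. Suppose that $V \neq F$, and choose $b \in F^\times$ with $\Tr_{F/\Qp}(bV)=0$. The relation $\sum_{\tau \in G/H} \tau(b) \cdot (\tau \circ \ell) = 0$ then shows that $\ell \in B$ as well. Consequently, $\psi = \Tr_{F/\Qp}(c \ell)$ belongs to $B$ for every $c \in F$. Choose $c$ such that $\psi \neq 0$, and write $\psi(g)=g(z)-z$. For $N$ large, $G_K$ acts on the nonzero element $\exp(p^N z)$ by the character $\exp(p^N \psi) : G_K \to \Zp^\times$. The kernel of this character cuts out a $\Zp$-extension of $K$ contained in $K_\infty$, which contradicts theorem \ref{tate}.
\end{proof}

\section{The norm operator}
\label{normop}

In this {\S}, we assume that $d=q$. Let $R=\OO_{\Kb}\dcroc{T}$, with its $(\pi,T)$-adic topology. Let $h \in T \cdot \OO_K\dcroc{T}$ be congruent to $T^t$ modulo $\pi$, where $t$ is a power of $p$. The ring $R$ has basis $1,T,\ldots,T^{t-1}$ over $\OO_{\Kb}\dcroc{h}$, and we define $\NN_h : R \to R$ by requiring that $(\NN_h f) \circ h$ be the norm of $f$. Counting the roots in $\MM_{\Cp}$ with multiplicity, we have
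\[ (\NN_h f)(z) = \prod_{h(y)=z} f(y) \quad \text{for $z \in \MM_{\Cp}$.} \]
The map $\NN_h$ is continuous and multiplicative, it commutes with $f \mapsto f^\phi$, and $\NN_{h_1 \circ h_2} = \NN_{h_1} \NN_{h_2}$. It satisfies Coleman's congruences \cite{C79}.

\begin{lemm}\label{congr}
Let $f \in R$.
\begin{enumerate}
\item Modulo $\pi$, the series $\NN_h f$ is obtained by raising the coefficients of $f$ to the power $t$.
\item If $t>1$ and $f \equiv 1 \bmod{\pi^k}$ with $k \geq 1$, then $\NN_h f \equiv 1 \bmod{\pi^{k+1}}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Modulo $\pi$, our ring extension becomes $\Fqbar\dcroc{T}/\Fqbar\dcroc{T^t}$, which is purely inseparable. Its norm is the $t$-th power map, which gives (1). Its trace is zero if $t>1$. This gives (2), since the norm of $1+\pi^k w$ is $1+\pi^k \Tr(w)$ modulo $\pi^{2k}$.
\end{proof}

\begin{prop}\label{series}
If $a \in \OO_K^\times$, there exists $f \in R^\times$ such that
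\[ \NN_P f = f^\phi, \qquad f(u_0)=a, \qquad \phi(f(0))/f(0) = \eta(\rec_K(a))^{-1}. \]
\end{prop}

\begin{proof}
Let $g \in \Gamma$ be the image of $\rec_K(a)^{-1}$, and let $X$ be the set of $f \in R^\times$ such that $f^\phi/f = \Col_g(T)/T$. Every $f \in X$ satisfies the third condition. The surjectivity statements of \S\ref{recall} allow us to solve this equation one coefficient at a time. So $X$ is a coset of $\OO_K\dcroc{T}^\times$, and in particular it is compact. The norm of $g(u_{n+1})/u_{n+1}$ down to $K_n$ is $g(u_n)/u_n$ for all $n$. Hence $\NN_P$ fixes $\Col_g(T)/T$, and preserves $X$.

Fix $n \geq 1$ and $f \in X$. Theorem \ref{dwork}, with $L=K_n$, $\varpi=u_n$ and $y=f(u_n)$, shows that $b = (\NN_P^n f)(u_0)$ lies in $\OO_K^\times$ and that $a/b$ is a norm from $K_n$. Write $a/b = \Nm_{K_n/K}(w(u_n))$ with $w \in \OO_K\dcroc{T}^\times$, and let $f_n = \NN_P^n(fw)$. Then $f_n \in X$ and $f_n(u_0)=a$. By lemma \ref{congr}, we have $\NN_P(fw)/(fw)^\phi \equiv 1 \bmod{\pi}$, and therefore $\NN_P f_n \equiv f_n^\phi \bmod{\pi^{n+1}}$. Any cluster point of $\{f_n\}$ in $X$ has the three required properties.
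\end{proof}

If $\tau \in H$, then by Weierstrass preparation, $f_\tau(T)-\tau(u_0)$ is a unit times an Eisenstein polynomial $W_\tau(T) \in \OO_K[T]$. The polynomials $W_\tau \circ P_n$ are Eisenstein as well. If $A$ is a monic polynomial whose roots lie in $\MM_{\Cp}$, let $f[A]$ denote the product of the values of $f$ at these roots, counted with multiplicity.

\begin{prop}\label{evaluate}
Let $a$ and $f$ be as in proposition \ref{series}. For all $n \geq 0$ and $\tau \in H$, we have
\[ f[P_{n+1}/P_n] = \eta(\rec_K(a))^{-1} \qquad \text{and} \qquad f[W_\tau \circ P_n] = \tau(a). \]
\end{prop}

\begin{proof}
The first formula follows from $f[P_n] = (\NN_P^n f)(0) = \phi^n(f(0))$.

For the second one, let $h=f_\tau \circ P_n$. We have $P^\tau \circ h = h \circ P$, and $h \equiv T^t \bmod{\pi}$ for some exponent $t$ of $\tau$. Let $\sigma$ be the continuous automorphism of $\Kb$ that extends $\tau$ and acts on $\Fqbar$ by $x \mapsto x^t$. It commutes with $\phi$, and
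\[ \NN_{P^\tau}(\NN_h f) = \NN_h \NN_P f = (\NN_h f)^\phi, \qquad \NN_{P^\tau}(f^\sigma) = (\NN_P f)^\sigma = (f^\sigma)^\phi. \]
The quotient $w = \NN_h f / f^\sigma$ therefore satisfies $w^\phi = \NN_{P^\tau} w$. By (1) of lemma \ref{congr}, we have $w \equiv 1 \bmod{\pi}$, and by (2) and induction, $w \equiv 1 \bmod{\pi^k}$ for all $k$. Hence $\NN_h f = f^\sigma$, and
\[ f[W_\tau \circ P_n] = (\NN_h f)(\tau(u_0)) = \sigma(f(u_0)) = \tau(a). \]
This proves the proposition.
\end{proof}

\begin{coro}\label{distinct}
The polynomials $W_\tau \circ P_n$, for $\tau \in H$ and $n \geq 0$, are pairwise distinct.
\end{coro}

\begin{proof}
If $W_\tau \circ P_n = W_{\tau'} \circ P_{n'}$, then $\tau(a)=\tau'(a)$ for all $a \in \OO_K^\times$. So $\tau=\tau'$, and comparing degrees gives $n=n'$.
\end{proof}

\section{Factoring the iterates}
\label{factor}

We still assume that $d=q$, until the end of the proof of theorem D. Let $\nu(n)$ be the number of distinct monic irreducible factors of $P_n$ in $K[T]$.

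\begin{prop}\label{count}
We have $\nu(n) \leq [K:F] \cdot n + \bigO(1)$.
\end{prop}

\begin{proof}
Take $j$ as in lemma \ref{separate} for $Q=P$ and $w=0$, and let $g \in \Gamma_{n+j}$. The series $\Col_g(T)-T$ vanishes at $u_{n+j}$, so it is divisible by $P_{n+j}(T)-u_0$. Any root of $P_n$ is the term $y_n$ of a $P$-orbit with $y_0=0$, and this divisibility shows that $\Col_g(y_{n+j}) \equiv y_{n+j} \bmod{\pi}$. Lemma \ref{separate}, applied to $\{y_i\}$ and $\{\Col_g(y_i)\}$, gives $\Col_g(y_n)=y_n$. Thus $\Col_g$ fixes all the roots of $P_n$, and by lemma \ref{fixed},
\[ \eta(\Gamma_{n+j}) \subset 1+\pi^{\nu(n)-1} \OO_K. \]
The index of $\OO_F^\times \cap (1+\pi^m \OO_K)$ in $\OO_F^\times$ is at least a positive constant times $q^{m/[K:F]}$. By theorem C, there is therefore some $c>0$, independent of $n$, such that
\[ q^{n+j} = [\eta(\Gamma) : \eta(\Gamma_{n+j})] \geq c \cdot q^{\nu(n)/[K:F]}. \]
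The proposition follows by taking logarithms.
\end{proof}

\begin{coro}\label{product}
If $n \gg 0$, then $P_{n+1}/P_n$ is a product of polynomials of the form $W_\tau \circ P_i$, with $\tau \in H$ and $i \geq 0$ (repetitions being allowed).
\end{coro}

\begin{proof}
If $y$ is a root of $W_\tau$, then $f_\tau(P_m(y)) = P_m^\tau(\tau(u_0))$, which is $0$ for $m \gg 0$ by corollary \ref{torsion}. Since $P_m(y) \to 0$ and $f_\tau$ has finitely many zeroes, we have $P_m(y)=0$ for $m \gg 0$. Hence there exists $N$ such that every $W_\tau$ divides $P_N$.

By corollary \ref{distinct}, the $W_\tau \circ P_i$ with $\tau \in H$ and $0 \leq i < n-N$ are $[K:F] \cdot (n-N)$ distinct irreducible factors of $P_n$. By proposition \ref{count}, the number of other irreducible factors of $P_n$ is bounded. As $P_n$ divides $P_{n+1}$, only finitely many monic irreducible polynomials divide some $P_n$ without being of the form $W_\tau \circ P_i$. Each of them divides $P_{n+1}/P_n$ for at most one $n$. Indeed $P'(0) \neq 0$, so the roots $y$ of this quotient satisfy $P_n(y) \neq 0$ and $P_{n+1}(y)=0$.
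\end{proof}

\begin{proof}[Proof of theorem D]
Fix $n$ as in corollary \ref{product}, and let $r_\tau$ be the number of factors of $P_{n+1}/P_n$ of the form $W_\tau \circ P_i$, counted with multiplicity. By propositions \ref{series} and \ref{evaluate},
\[ \eta(\rec_K(a))^{-1} = \prod_{\tau \in H} \tau(a)^{r_\tau} \quad \text{for all $a \in \OO_K^\times$.} \]
The left side lies in $F$. Taking logarithms, we find that $\sum_\tau r_\tau \cdot \sigma\tau = \sum_\tau r_\tau \cdot \tau$ as maps $K \to K$, for every $\sigma \in H$. By linear independence of automorphisms, all the $r_\tau$ are equal to the same integer $r$, and $r \geq 1$ since $P_{n+1}/P_n$ is not constant. This proves the theorem when $d=q$.

In general, let $K'$ be the unramified extension of $K$ whose residue field has $d$ elements. It is Galois over $\Qp$, and replacing $K$ by $K'$ changes neither $\Gamma$, nor $\Col_g$, nor $\eta$. It does not change $F$ either, because $F$ is the $\Qp$-span of $\log \eta(\Gamma)$ by theorem C. Every $a \in \OO_K^\times$ is the norm of some $a' \in \OO_{K'}^\times$, and then $\eta(\rec_K(a)) = \eta(\rec_{K'}(a')) = \Nm_{K'/F}(a')^{-r} = \Nm_{K/F}(a)^{-r}$.
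\end{proof}

\begin{proof}[Proof of theorem A]
Let $\lambda=-u_0$, let $\alpha=\Nm_{K/F}(\lambda)$ and let $E=F^{\unr} \cap K$. The normalized valuation of $\alpha \in F$ is $[E:F]$, so $\alpha$ gives rise to a Lubin-Tate group $\dS$ relative to $E/F$. Since $K_\infty/K$ is abelian and $\lambda = \Nm_{K_n/K}(-u_n)$ for all $n$, we have $K_\infty \subset K_\lambda$. Since $\rec_K(\lambda)$ acts on $F^{\ab}$ by $\rec_F(\alpha)$, theorem \ref{deshalit} shows that $K_\infty^{\dS} \subset K_\lambda$ too. By theorem \ref{deshalit} and theorem D, the subgroups of $\Gal(K_\lambda/K) \simeq \OO_K^\times$ that fix $K_\infty^{\dS}$ and $K_\infty$ are respectively
\[ \{ a \mid \Nm_{K/F}(a)=1 \} \qquad \text{and} \qquad \{ a \mid \Nm_{K/F}(a)^r=1 \}. \]
The first one is contained in the second one, with index at most $r$. Therefore $K_\infty \subset K_\infty^{\dS}$ and $[K_\infty^{\dS}:K_\infty] \leq r$.
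\end{proof}

The proof exhibits the integer $r$ as a multiplicity, which we illustrate in two cases.

\begin{exem}
(i) Let $K=\Qp(\zeta_p)$, $P(T)=(1+T)^p-1$ and $u_0=\zeta_p-1$. We can take $f_\tau(T)=T$ for every $\tau \in G$, so that $W_\tau(T) = T-\tau(u_0)$ and $P(T)/T = \prod_\tau W_\tau(T)$. Hence $F=\Qp$ and $r=1$.

(ii) In the Chebyshev example at the end of \cite{B16}, we have $K=\QQ_3$, $u_0=-3$ and $P(T)=T(T+3)^2$. Here $P(T)/T = (T-u_0)^2$, which explains why $r=2$.
\end{exem}

\end{document}
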